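\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\one}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\cala}{{\mathcal A}}
\newcommand{\calb}{{\mathcal B}}
\newcommand{\calc}{{\mathcal C}}
\newcommand{\calf}{{\mathcal F}}
\newcommand{\calk}{{\mathcal K}}
\newcommand{\call}{{\mathcal L}}
\newcommand{\veps}{\varepsilon}
\newcommand{\vp}{{\rm v}_P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\sgn}{\operatorname{sgn}}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{assume}[equation]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

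\title{Limit theorems for one-dimensional transient random walks in $\psi$-mixing environments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove the stable limit laws of Kesten, Kozlov and Spitzer for a one-dimensional random walk whose environment is an arbitrary elliptic, non-arithmetic, stationary $\psi$-mixing sequence. No mixing rate is needed when the index $\kappa$ is below $2$, and a logarithmic rate suffices when $\kappa=2$. This removes the Markov assumption from the theorem of Mayer-Wolf, Roitershtein and Zeitouni. The main tool is a renewal theorem for $\psi$-mixing sequences that is uniform in the past and the future. An example shows that $\phi$-mixing is not enough, even at an exponential rate.
\end{abstract}

\section{Introduction and Statement of Results}
\label{intro}

Let $\Omega=(0,1)^\zz$, let $(\theta\omega)_i=\omega_{i+1}$ be the shift, and let $P$ be a stationary ergodic probability measure on $\Omega$, with expectation $E$. Given an \emph{environment} $\omega\in\Omega$, the walk $(X_n)$ starts at $0$ and moves from $i$ to $i+1$ with probability $\omega_i$, and to $i-1$ otherwise. Its law is the \emph{quenched} law $P_\omega$, and $\pp=P\otimes P_\omega$ is the \emph{annealed} law. Put
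\[
\rho_n=\frac{1-\omega_n}{\omega_n},\qquad V_{j,n}=\sum_{j<i\le n}\log\rho_i,\qquad V_n=V_{0,n},\qquad R=\sum_{j\le0}e^{V_{j,0}},
\]
and let $T_n$ be the hitting time of $n$. If $E\log\rho_0<0$, then almost surely $X_n\to+\infty$ and $X_n/n\to\vp=1/(2ER-1)$; see \cite{solomon,alili,notes}.

For i.i.d.\ environments, Kesten, Kozlov and Spitzer \cite{kks} found the limit laws of $T_n$ and $X_n$. They are related to stable laws whose index solves $E\rho_0^\kappa=1$. Later work on the i.i.d.\ case identified the constants \cite{esz} and described the quenched fluctuations \cite{dg,ps}. Mayer-Wolf, Roitershtein and Zeitouni \cite{mrz} extended the limit laws to environments driven by a Markov chain which is either finite and irreducible, or has a kernel $H$ with
\begin{equation}\label{doeblin}
c^{-1}\nu\le H^m(x,\cdot)\le c\,\nu\qquad\text{for all }x,
\end{equation}
for some $m$, $c$ and probability measure $\nu$. The index is then the positive root of
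\begin{equation}\label{kappa}
\Lambda(\kappa)=0,\qquad\text{where }\ \Lambda(s)=\lim_{n\to\infty}\frac1n\log Ee^{sV_n}.
\end{equation}

These proofs rest on the estimate $P(R>t)\sim Ct^{-\kappa}$, which comes from renewal theory. It is known for i.i.d.\ coefficients \cite{kesten,goldie} and for Markov coefficients \cite{mrz,rec}. Ghosh et al.\ \cite{ghosh} obtained it for coefficients induced by a finite-alphabet chain of infinite order with exponentially fading memory, by representing such a chain as a function of a Markov chain. For environments described only by a mixing condition, the closest result we know is due to Roitershtein \cite{logscale}. He proved that $\log X_n/\log n\to\kappa$ in probability for $\kappa\le1$, assuming a large deviation principle and superpolynomial strong mixing. He also pointed to the lack of a suitable renewal theory as the obstacle to limit laws.

In this paper we supply such a theory for $\psi$-mixing sequences and deduce the limit laws. Write $\calf_{\le j}$, $\calf_{>j}$ and $\calf_{(j,n]}$ for the $\sigma$-algebras generated by the indicated coordinates, and let
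\[
\psi(n)=\sup\Bigl\{\Bigl|\frac{P(A\cap B)}{P(A)P(B)}-1\Bigr|:\ A\in\calf_{\le0},\ B\in\calf_{>n},\ P(A)P(B)>0\Bigr\}.
\]

\begin{assume}\label{ass}\leavevmode
\begin{itemize}
\item[(A1)] $P$ is stationary and $\psi(n)\to0$.
\item[(A2)] $P(\epsilon<\omega_0<1-\epsilon)=1$ for some $\epsilon\in(0,1/2)$.
\item[(A3)] $\Lambda(s)<0$ and $\Lambda(s')\ge0$ for some $s,s'>0$.
\item[(A4)] There are no $\tau\ne0$ and measurable $\gamma:\Omega\to\{z\in\mathbb C:|z|=1\}$ such that $\rho_1^{i\tau}=\gamma\circ\theta/\gamma$ almost surely.
\end{itemize}
\end{assume}

The limit defining $\Lambda$ exists under (A1) and (A2); see \eqref{pressure}. By convexity and (A3), equation \eqref{kappa} has a unique positive root $\kappa$, and $\Lambda<0$ on $(0,\kappa)$.

For $\kappa\in(0,2]$ and $b>0$, let $\call_{\kappa,b}$ be the distribution function whose characteristic function is $\exp\{-b|t|^\kappa(1+i\sgn(t)f_\kappa(t))\}$. Here $f_\kappa=-\tan(\pi\kappa/2)$ for $\kappa\ne1$, and $f_1(t)=\frac2\pi\log|t|$. For $\kappa=2$ only, we shall also assume
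\begin{equation}\label{rate}
\sum_{k\ge0}\min\{1,\psi(2^k)\}<\infty,
\end{equation}
which holds, for instance, if $\psi(n)=O((\log n)^{-1-\delta})$ for some $\delta>0$.

\begin{theorem}\label{main}
Under Assumption \ref{ass}, the following hold for some $b>0$.
\begin{itemize}
\item[(i)] If $\kappa\in(0,1)$, then $\pp(n^{-\kappa}X_n\le z)\to1-\call_{\kappa,b}(z^{-1/\kappa})$ for $z>0$.
\item[(ii)] If $\kappa=1$, then $\pp\bigl(n^{-1}(\log n)^2(X_n-\delta(n))\le z\bigr)\to1-\call_{1,b}(-z)$, where $\delta(n)\sim n/(c_1\log n)$ for some $c_1>0$.
\item[(iii)] If $\kappa\in(1,2)$, then $\pp\bigl(n^{-1/\kappa}(X_n-n\vp)\le z\bigr)\to1-\call_{\kappa,b}(-z)$.
\item[(iv)] If $\kappa=2$ and \eqref{rate} holds, then $\pp\bigl((n\log n)^{-1/2}(X_n-n\vp)\le z\bigr)\to\call_{2,b}(z)$.
\end{itemize}
\end{theorem}

\begin{remark}\label{markov}
Chains satisfying \eqref{doeblin} and finite irreducible aperiodic chains are $\psi$-mixing at an exponential rate. So are their functions and the hidden Markov models they drive. Periodic finite chains are treated in Theorem \ref{periodic}.

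For Markov environments, (A4) follows from the non-arithmetic condition of \cite{mrz}. Indeed, a function $\gamma$ violating (A4) satisfies $\gamma=e^{i\tau V_{-n,0}}\gamma\circ\theta^{-n}=e^{-i\tau V_n}\gamma\circ\theta^n$. Approximating $\gamma$ by functions of finitely many coordinates shows that it is measurable with respect to both $\calf_{\le0}$ and $\calf_{>0}$. By the Markov property it is then a function of the current state. Thus Theorems \ref{main} and \ref{periodic} contain the main theorem of \cite{mrz}.

Condition (A1) also holds for all finitely dependent stationary sequences, and for Gibbs measures of H\"older potentials on mixing subshifts of finite type \cite{bowen}. For a sequence that is mixing in the ergodic-theoretic sense, it holds as soon as $P(A\cap B)$ is comparable to $P(A)P(B)$ across one fixed gap \cite{bradley}. The decay of $\psi(n)$ can be arbitrarily slow \cite{ko}. We assume no continuity of conditional probabilities.
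\end{remark}

Theorem \ref{main} follows from the corresponding statement for hitting times.

\begin{proposition}\label{hit}
Under Assumption \ref{ass}, the following variables converge in law under $\pp$ to $\call_{\kappa,\tilde b}$ for some $\tilde b>0$:
\begin{itemize}
\item[(i)] $n^{-1/\kappa}T_n$, if $\kappa\in(0,1)$;
\item[(ii)] $n^{-1}(T_n-nD(n))$, if $\kappa=1$, where $D$ is a $C^1$ function with $xD'(x)\to c_1>0$;
\item[(iii)] $n^{-1/\kappa}(T_n-n/\vp)$, if $\kappa\in(1,2)$;
\item[(iv)] $(n\log n)^{-1/2}(T_n-n/\vp)$, if $\kappa=2$ and \eqref{rate} holds.
\end{itemize}
\end{proposition}

The deduction is that of \cite{kks,mrz}. For positive integers $N$ and $j$, stationarity gives
\[
\pp(T_N>n)\le\pp(X_n\le N)\le\pp(T_{N+j}>n)+\pp\bigl(\inf_kX_k\le-j\bigr),
\]
and the last term tends to $0$ as $j\to\infty$. Taking $N=\lfloor zn^\kappa\rfloor$ gives (i). Taking $N=\lfloor n\vp+zB_n\rfloor$, with $B_n$ the norming in Proposition \ref{hit}, gives (iii) and (iv) with $b=\tilde b\,\vp^{\kappa+1}$. If $\kappa=1$, let $\delta_0D(\delta_0)=n$ and $N=\lfloor\delta_0+zn(\log n)^{-2}\rfloor$. Then $\delta_0\sim n/(c_1\log n)$ and $(n-ND(N))/N\to-c_1^2z$. Rescaling $\call_{1,\tilde b}$ changes only its parameter and its location, so (ii) holds with $\delta(n)=\delta_0+O(n(\log n)^{-2})$.

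The main difficulty is that mixing decouples the two sides of a gap but says nothing about the increment of $V$ inside the gap. That increment matters in a renewal theorem. We therefore choose a local pattern for which the correlation between the two sides and the increment is nearly extremal. The ergodic theorem determines how often the pattern occurs, and extremality then forces its occurrences to act almost as regeneration points. This device is adapted from the extremal arguments for mixing coefficients in Bradley \cite{bradley}.

Earlier renewal theorems for dependent increments are due to Berbee \cite{berbee} and Lalley \cite{lalley}. What we need in addition is uniformity in the past and the future (Theorem \ref{renewal}) and a version with exponential weights (Theorem \ref{tilted}).

Section \ref{proofs} contains the proof of Proposition \ref{hit}. Subsection \ref{basic} collects consequences of mixing. Subsection \ref{branch} derives the limit laws from a tail estimate, Subsection \ref{ren} proves the renewal theorems, and Subsection \ref{tails} proves the tail estimate. Section \ref{final} treats periodic environments and gives the counterexample. A variance bound and the case $\kappa=2$ are deferred to the Appendix.

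\section{Proofs}
\label{proofs}

Throughout this section Assumption \ref{ass} holds and $\kappa\le2$. The letters $C,c$ denote positive constants, and $x\asymp y$ means $cy\le x\le Cy$. A function on $\Omega$ is \emph{local} if it depends on finitely many coordinates.

\subsection{Some consequences of the mixing condition}
\label{basic}

Fix $c_0$ with $|\log\rho_0|\le c_0$, and $m\ge1$ with $\psi(m)\le1/2$. An inequality between finite measures on a product space extends from rectangles to all measurable sets. Hence the joint law of $(\omega_i)_{i\le0}$ and $(\omega_i)_{i>n}$ has a density between $1-\psi(n)$ and $1+\psi(n)$ with respect to the product of its marginals.

We often \emph{cut} a sum $V_{j,n}$ by deleting $m$ consecutive terms. This changes it by at most $mc_0$ and makes the two sides independent up to a factor in $[1/2,3/2]$. For example, cutting gives $Ee^{sV_{n+n'}}\asymp Ee^{sV_n}\,Ee^{sV_{n'}}$. By subadditivity, $\Lambda(s)$ exists and
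\begin{equation}\label{pressure}
Ee^{sV_n}\asymp e^{n\Lambda(s)},\qquad n\ge0,
\end{equation}
with constants depending on $s\ge0$. Put $\lambda=e^{\Lambda(\kappa/2)}<1$. By \eqref{pressure}, both $R$ and $R_+=\sum_{k\ge0}e^{V_k}$ have finite moments of every order $s\le1$ with $s<\kappa$.

\begin{lemma}\label{tilt}
There is a stationary ergodic probability measure $Q$ on $\Omega$ such that, uniformly in $n$,
\begin{equation}\label{qp}
Q(F)\asymp E(e^{\kappa V_n}F)\qquad\text{for $\calf_{(0,n]}$-measurable }F\ge0.
\end{equation}
Moreover, $Q(A\cap B)\asymp Q(A)Q(B)$ for $A\in\calf_{\le0}$ and $B\in\calf_{>m}$.
\end{lemma}

\begin{proof}
Let $Q^N$ be the probability measure proportional to $e^{\kappa V_N}P$. Cutting on both sides of $(i,i+n]$ and using \eqref{pressure} gives $Q^N(F\circ\theta^i)\asymp E(e^{\kappa V_n}F)$ for $0\le i\le N-n$. Let $Q$ be a weak limit point of $N^{-1}\sum_{i<N}Q^N\circ\theta^{-i}$ on the compact space $[\epsilon,1-\epsilon]^\zz$. It is stationary and satisfies \eqref{qp} for continuous $F$, hence for all $F$.

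The last assertion follows from \eqref{qp} by cutting, first for local events and then in general. An invariant event belongs to both $\calf_{\le0}$ and $\calf_{>m}$ modulo $Q$-null sets. Applying the last assertion to it and its complement gives ergodicity.
\end{proof}

We treat $P$ and $Q$ together by means of a parameter $\beta\in\{0,\kappa\}$:
\[
Q_0=P,\quad S_n=-V_n\quad\text{if }\beta=0;\qquad\qquad Q_\kappa=Q,\quad S_n=V_n\quad\text{if }\beta=\kappa.
\]
In both cases $Q_\beta(e^{-\kappa S_n/2})\le C\lambda^n$. Therefore $\mu_\beta:=Q_\beta(S_1)>0$ by Jensen's inequality, and
\begin{equation}\label{expo}
Q_\beta(S_n<s)\le Ce^{\kappa s/2}\lambda^n.
\end{equation}
We write $\mu=\mu_0$. For a function $g$ on $\Omega$, set
\[
N_g(x,H)=\sum_{i\ge0}\one{x\le S_i<x+H}\,g\circ\theta^i.
\]

\begin{lemma}\label{occ}
Let $g\ge0$ be bounded and local. There is a function $e(H)$, tending to $0$ as $H\to\infty$, such that
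\[
Q_\beta\Bigl(a\,\Bigl|\frac{\mu_\beta}HN_g(x,H)-Q_\beta(g)\Bigr|\Bigr)\le e(H)\,Q_\beta(a)
\]
whenever $k\ge0$, $x\ge kc_0$, and $a\ge0$ is $\calf_{\le k}$-measurable. Also, $\sum_{n\ge0}Q_\beta(S_n\in[y,y+1])\le C$ for all $y\in\rr$.
\end{lemma}

\begin{proof}
Suppose $g$ is $\calf_{(-p,p]}$-measurable. The variable $M(s)=\sum_{j\ge p}\one{S_j<s}\,g\circ\theta^j$ is $\calf_{>0}$-measurable. By the ergodic theorem and \eqref{expo}, $M(s)/s\to Q_\beta(g)/\mu_\beta$ in $L^1(Q_\beta)$ as $s\to\infty$.

Let $\sigma=\min\{i\ge0:S_i\ge x\}$ and $c=(m+1)c_0$. Then $\sigma\ge k$, and
\[
\bigl(M(H-c)-M(c)\bigr)\circ\theta^{\sigma+m}\le N_g(x,H)\le(m+p)\|g\|_\infty+M(H+c)\circ\theta^{\sigma+m}.
\]
The variable $a\one{\sigma=i}$ is $\calf_{\le i}$-measurable. Summing over $i$, we get $Q_\beta(a\,F\circ\theta^{\sigma+m})\le CQ_\beta(a)Q_\beta(F)$ for every $\calf_{>0}$-measurable $F\ge0$. The first assertion follows. The second follows from the upper bound above if $y\ge0$, and from \eqref{expo} if $y<0$.
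\end{proof}

For nonnegative functions $a,b$ on $\Omega$, define the \emph{renewal measure} $U^\beta_{a,b}$ on $\rr$ by
\[
U^\beta_{a,b}(f)=\sum_{n\ge2m}E\bigl(a\,e^{\beta V_n}f(S_n)\,b\circ\theta^n\bigr).
\]
We write $f_y=f(\cdot-y)$.

\begin{lemma}\label{local}
Let $j\ge0$. Let $a\ge0$ and $y\in\rr$ be $\calf_{\le j}$-measurable, and let $b\ge0$ be $\calf_{>0}$-measurable. Then, with $C$ independent of these data,
\[
\sum_{n\ge j+2m}E\bigl(a\,e^{\beta V_{j,n}}\one{y\le S_n\le y+1}\,b\circ\theta^n\bigr)\le C\,Ea\,Eb.
\]
\end{lemma}

\begin{proof}
Absorbing $S_j$ into $y$ and shifting, we may take $j=0$. Splitting $a$ according to the value of $\lfloor y\rfloor$, we may take $y$ deterministic, with an interval of length $2$. Cut the first and last $m$ terms of $V_n$. The sum is then at most $C\,Ea\,Eb\sum_{n\ge0}Q_\beta(|S_n-y|\le2mc_0+2)$, and Lemma \ref{occ} applies.
\end{proof}

In particular, for $f\in C_c(\rr)$ the functions $y\mapsto U^\beta_{a,b}(f_y)$ are uniformly bounded and uniformly equicontinuous as $a$ and $b$ range over $\calf_{\le0}$- and $\calf_{>0}$-measurable functions with mean at most one. For $\beta=0$ and $\calf_{\le k}$-measurable $a$, with $k$ fixed, the same holds for large $y$.

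\subsection{The branching model and its Gaussian representation}
\label{branch}

Put $B_n=n^{1/\kappa}$ if $\kappa<2$, and $B_n=(n\log n)^{1/2}$ if $\kappa=2$. Let $L_i^n$ be the number of left steps from $i$ before time $T_n$, so that $T_n=n+2\sum_{i<n}L_i^n$. By transience, the sites $i\le0$ contribute an amount that is almost surely bounded in $n$.

As in \cite{kks}, $\sum_{i=1}^nL_i^n$ has the annealed law of $\sum_{k=0}^{n-1}Z_k$. Here $Z_0=0$ and, given the environment and the past, $Z_k$ is a sum of $Z_{k-1}+1$ independent geometric variables with mean $\rho_{-k}$. The reflected environment satisfies Assumption \ref{ass} with the same $\psi$ and $\Lambda$. We work with it from now on and write $\rho_k$ for $\rho_{-k}$.

We replace $Z$ by a linear process, using a discrete form of the Ray--Knight description of local times \cite{knight}. Let $(\xi_k)_{k\in\zz}$ be i.i.d.\ standard complex Gaussian variables, with $E|\xi_k|^2=1$, independent of $\omega$. We keep the symbols $P,E$ for the enlarged space. The sequence $(\omega_k,\xi_k)$ has the same coefficients $\psi(n)$. Define
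\[
G_k=\sum_{j\le k}e^{V_{j,k}/2}\xi_j=\sqrt{\rho_k}\,G_{k-1}+\xi_k,\qquad Y_k=|G_k|^2,\qquad W_n=\sum_{k=1}^nY_k.
\]
Given $\omega$, the variable $Y_k$ is exponential with mean $R_k=R\circ\theta^k$.

Define $G_k^{(\ell)}$ and $Y_k^{(\ell)}$ in the same way, keeping only the terms with $j>k-\ell$. They depend only on the sites in $(k-\ell,k]$. We have
\[
E|G_k-G_k^{(\ell)}|^\kappa\le CE\Bigl(\sum_{j\ge\ell}e^{V_{-j,0}}\Bigr)^{\kappa/2}\le C\lambda^\ell .
\]
Hence, by the Cauchy--Schwarz inequality,
\begin{equation}\label{memory}
E\bigl(1\wedge|Y_k-Y_k^{(\ell)}|\bigr)\le E|Y_k-Y_k^{(\ell)}|^{\kappa/2}\le C\lambda^{\ell/2}.
\end{equation}

\begin{lemma}\label{reduce}
For any constants $A_n$, if $(2W_n-n-A_n)/B_n$ converges in law, then $(T_n-A_n)/B_n$ converges in law to the same limit.
\end{lemma}

\begin{proof}
Given $\omega$, generate $Z$ as follows. Given $Z_k$, let $\hat Y_k$ be a Gamma variable with shape $Z_k+1$ and scale one. Given $\hat Y_k$, let $Z_{k+1}$ be Poisson with mean $\rho_{k+1}\hat Y_k$. This produces the correct negative binomial transitions for $Z$. The process $\hat Y$ is Markov given $\omega$, with
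\[
E_\omega\bigl(e^{-s\hat Y_k}\mid\hat Y_{k-1}=y\bigr)=\frac1{1+s}\exp\Bigl(-\frac{s\rho_ky}{1+s}\Bigr).
\]
This is the Laplace transform of $|\sqrt{\rho_k}\,z+\xi_k|^2$ when $|z|^2=y$. Thus $(\hat Y_k)_{k\ge0}$ has the law of $(Y_k^{(k+1)})_{k\ge0}$. By \eqref{memory}, $\sum_{k<n}Y_k^{(k+1)}-W_n$ is tight.

It remains to bound $M_n=\sum_{k<n}(\hat Y_k-Z_k-1)$. Given $\omega$, it is a martingale with variance $\sum_{k<n}E_\omega(Z_k+1)\le\sum_{k<n}R_k$. Take $s=1$ if $\kappa>1$, and $s\in(\kappa/2,\kappa)$ otherwise. Since $E(\sum_{k<n}R_k)^s\le nER^s$, we get $M_n=O_P(n^{1/(2s)})=o_P(B_n)$. Finally, $n+2\sum_{k<n}Z_k=2\sum_{k<n}\hat Y_k-n-2M_n$.
\end{proof}

The following tail estimate is proved in Subsection \ref{tails}.

\begin{proposition}\label{tail}
There is a nonzero measure $\calk\le CP$ on $\calf_{>0}$ such that
\[
\lim_{t\to\infty}t^\kappa E(b;\,Y_0>t)=\calk(b)
\]
for every bounded $\calf_{>0}$-measurable $b$.
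\end{proposition}

Put $K=\calk(1)$ and $R_+'=R_+-1$, and define
\begin{equation}\label{cstar}
c_*=\calk\bigl(R_+^\kappa-(R_+')^\kappa\bigr)\in(0,\infty).
\end{equation}
Since $P(Y_0>t)=Ee^{-t/R}$, Karamata's Tauberian theorem also gives $t^\kappa P(R>t)\to K/\Gamma(1+\kappa)$.

We need two consequences of Proposition \ref{tail}. Write $G_k=e^{V_k/2}G_0+G_k'$ for $k\ge0$. For fixed $k$, the term $G_k'$ is dominated by a constant times $\sum_{j=1}^k|\xi_j|$, which is independent of $Y_0$. Hence, for every bounded continuous $F$ and every $\veps>0$,
\begin{equation}\label{joint}
t^\kappa E\Bigl(F\Bigl(\frac{Y_0}t,\dots,\frac{Y_d}t\Bigr);\,Y_0>\veps t\Bigr)\longrightarrow\int_\veps^\infty\calk\bigl(F(y,ye^{V_1},\dots,ye^{V_d})\bigr)\,\kappa y^{-\kappa-1}dy.
\end{equation}

Next, $Y_0\le Y^*:=C(Y_{-m}+\sum_{-m<j\le0}|\xi_j|^2)$ and $Y_k\le2e^{V_k}Y^*+2|G_k'|^2$. The joint law of $Y^*$ and $(V_k,G_k')$ is at most $3/2$ times the product of the marginals. The tails of $Y^*$ and $|G_k'|^2$ are at most $Ct^{-\kappa}$. So for all $s,t>0$ and $k\ge0$,
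\begin{equation}\label{two}
P(Y_0>s,\,Y_k>t)\le C(st)^{-\kappa}+CE\min\{s^{-\kappa},e^{\kappa V_k}t^{-\kappa}\}.
\end{equation}
Since $\min\{1,e^{\kappa V_k}\}\le e^{\kappa V_k/2}$, it follows that
\begin{equation}\label{diag}
P(Y_0>t,\,Y_k>t)\le Ct^{-\kappa}(t^{-\kappa}+\lambda^k).
\end{equation}

The next lemma is proved in Appendix \ref{appvar}. We write $\sd$ for the standard deviation.

\begin{lemma}\label{var}
(a) If $\kappa<2$, there is $\alpha>0$ such that $\sd\bigl(\sum_{k=1}^nY_k\wedge\veps B_n\bigr)\le C\veps^\alpha B_n$ whenever $1/B_n\le\veps\le1$.

(b) If $\kappa=2$ and \eqref{rate} holds, then for $1\le u\le u'$ and $N\ge1$,
\[
\sd\Bigl(\sum_{k=1}^NY_k\wedge1\Bigr)\le C\sqrt N,\qquad\sd\Bigl(\sum_{k=1}^N(Y_k\wedge u'-Y_k\wedge u)\Bigr)\le C\sqrt N\Bigl(1+\log\frac{u'}u\Bigr).
\]
\end{lemma}

We now find the limit law of $W_n$. Working with a stationary heavy-tailed process instead of regeneration times follows Basrak and Kevei \cite{bk}, who treated i.i.d.\ environments. The constant \eqref{cstar} is a cluster index in the sense of \cite{mw}. Let $\chi(y)$ equal $0$, $y\wedge1$ or $y$ according as $\kappa<1$, $\kappa=1$ or $\kappa>1$, and put $A_n=nB_nE\chi(Y_0/B_n)$.

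\begin{proposition}\label{sums}
(a) If $\kappa<2$ and $\kappa\ne1$, then $(W_n-A_n)/B_n$ converges in law to $\call_{\kappa,b}$ with $b=c_*\Gamma(1-\kappa)\cos(\pi\kappa/2)$. If $\kappa=1$, it converges to a translate of $\call_{1,b}$ with $b=\pi c_*/2$.

(b) If $\kappa=2$ and \eqref{rate} holds, then $(W_n-nEY_0)/B_n$ converges in law to $N(0,c_*)$.
\end{proposition}

\begin{proof}
Part (b) is proved in Appendix \ref{appclt}. Let $\kappa<2$. Fix $t\in\rr$ and $\veps\in(0,1)$, and put $\zeta_k=(Y_k/B_n-\veps)^+$ and $\Sigma_r=\sum_{k=1}^r\zeta_k$. Then
\[
W_n/B_n=\Sigma_n+B_n^{-1}\sum_{k=1}^nY_k\wedge\veps B_n.
\]

Fix $p\ge1$, and let $r=\lfloor n/p\rfloor$ and $\ell=\lceil(\log n)^2\rceil$. Split $\Sigma_n$ into $p$ blocks of length $r$. Discard the remainder and the first $2\ell$ terms of each block, and replace $Y_k$ by $Y_k^{(\ell)}$ in the other terms. The changes tend to $0$ in probability, by $P(\zeta_k>0)=O(1/n)$ and \eqref{memory}. The modified blocks depend on sites separated by gaps of length $\ell$. Thus
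\[
Ee^{it\Sigma_n}-(Ee^{it\Sigma_r})^p\to0.
\]

Now write
\[
Ee^{it\Sigma_r}-1=\sum_{k=1}^rE\bigl((e^{it\zeta_k}-1)\,e^{it(\zeta_{k+1}+\dots+\zeta_r)}\bigr).
\]
By \eqref{diag}, keeping only $\zeta_{k+1},\dots,\zeta_{k+d}$ in the last exponent changes the sum by at most $C_\veps(\lambda^d/p+1/p^2)+o(1)$. Apply \eqref{joint}, and let $n$, then $d$, then $p$ tend to infinity. We obtain $Ee^{it\Sigma_n}\to e^{\Phi_\veps}$, where
\[
\Phi_\veps=\int_0^\infty\calk\Bigl((e^{it(y-\veps)^+}-1)\,e^{it\Delta_\veps(y)}\Bigr)\kappa y^{-\kappa-1}dy,\qquad\Delta_\veps(y)=\sum_{j\ge1}(ye^{V_j}-\veps)^+.
\]

Since $P(Y_0>y)\sim Ky^{-\kappa}$,
\[
\frac{nE(Y_0\wedge\veps B_n)-A_n}{B_n}\longrightarrow d_\veps:=K\int_0^\infty\bigl(y\wedge\veps-\chi(y)\bigr)\kappa y^{-\kappa-1}dy.
\]
By Lemma \ref{var}(a), every limit point of $E\exp\{it(W_n-A_n)/B_n\}$ is therefore within $C|t|\veps^\alpha$ of $\exp(\Phi_\veps+itd_\veps)$.

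Let $\veps\downarrow0$, so that $\Delta_\veps(y)\uparrow yR_+'$. Consider the integrand of $\Phi_\veps+itd_\veps$ with respect to $\calk\otimes\kappa y^{-\kappa-1}dy$.
\begin{itemize}
\item For $y>1$ it is bounded by $C(1+\chi(y))$.
\item For $y\le1$ and $\kappa<1$ it is bounded by $Cy$.
\item For $y\le1$ and $\kappa\ge1$ it equals $(e^{itx}-1)e^{it\Delta_\veps(y)}-itx$ with $x=(y-\veps)^+$. This is bounded by $C(y^2+y(yR_+)^s)$ for any $s\in(\kappa-1,1)$.
\end{itemize}
These bounds are integrable, so $\Phi_\veps+itd_\veps$ converges to
\[
\Phi=\calk\int_0^\infty\bigl(e^{ityR_+}-e^{ityR_+'}-it\chi(y)\bigr)\kappa y^{-\kappa-1}dy.
\]

Let $J(t)=\int_0^\infty(e^{ity}-1-it\chi(y))\kappa y^{-\kappa-1}dy$. As $R_+-R_+'=1$, we have $\Phi=\calk(J(tR_+)-J(tR_+'))$. For $\kappa\ne1$,
\[
J(t)=-\Gamma(1-\kappa)\cos(\pi\kappa/2)\,|t|^\kappa\bigl(1+i\sgn(t)f_\kappa\bigr),
\]
and hence $\Phi=c_*J(t)$. For $\kappa=1$, we have $c_*=K$ and $J(t)=-\frac\pi2|t|-it\log|t|+ic't$ with $c'$ real. Hence $\Phi=c_*J(t)-it\,\calk(R_+\log R_+-R_+'\log R_+')$, and the last integral is finite.
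\end{proof}

\paragraph{Completion of the proof of Proposition \ref{hit}.}
Combine Lemma \ref{reduce} with Proposition \ref{sums}. If $\kappa<1$, then $n=o(B_n)$. If $\kappa>1$, then $2EY_0-1=2ER-1=1/\vp$. If $\kappa=1$, take $D(x)=2E(Y_0\wedge x)$ plus a suitable constant, so that $xD'(x)=2xP(Y_0>x)\to2K$. The resulting parameter is
\begin{equation}\label{btilde}
\tilde b=\begin{cases}2^\kappa\,\Gamma(1-\kappa)\cos(\pi\kappa/2)\,c_*,&\kappa\ne1,2,\\ \pi c_*,&\kappa=1,\\ 2c_*,&\kappa=2.\end{cases}
\end{equation}
This proves Proposition \ref{hit}, given Proposition \ref{tail}. \qed

\subsection{Renewal theorems}
\label{ren}

Let $\cala_k$ and $\calb$ be the sets of nonnegative functions with $P$-mean one that are measurable with respect to $\calf_{\le k}$ and $\calf_{>0}$, respectively. Write $\cala=\cala_0$.

\begin{theorem}\label{renewal}
For every $f\in C_c(\rr)$,
\[
\lim_{y\to\infty}\ \sup_{a\in\cala,\,b\in\calb}\Bigl|U^0_{a,b}(f_y)-\frac1\mu\int f\Bigr|=0.
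\]
\end{theorem}

\begin{theorem}\label{tilted}
Let $a,b:\Omega\to[0,1]$ be measurable with respect to $\calf_{\le0}$ and $\calf_{>0}$, respectively. There is a number $L(a,b)$ such that $U^\kappa_{a,b}(f_y)\to L(a,b)\int f$ as $y\to\infty$, for every $f\in C_c(\rr)$. Moreover, $L(a,b)\le C\,Ea\,Eb$ and $L(1,1)>0$.
\end{theorem}

Both theorems come from one lemma, in which a fixed pattern is inserted into a long stretch of the environment. For a bounded interval $I\subset(2mc_0,\infty)$, put
\[
c^-(I)=\inf_{a\in\cala,\,b\in\calb}U^0_{a,b}(I),\qquad c^+(I)=\sup_{a\in\cala,\,b\in\calb}U^0_{a,b}(I)<\infty.
\]
We consider two settings.
\begin{itemize}
\item[(I)] $\beta=0$. The functions $a_0\in\cala$ and $b_0\in\calb$ are bounded, local and fixed. The pair $(a,b)$ ranges over $\cala_k\times\calb$ for a fixed $k\ge0$.
\item[(II)] $\beta=\kappa$, $a_0=b_0=1$ and $k=0$. The pair $(a,b)$ ranges over the functions in Theorem \ref{tilted}.
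\end{itemize}
In either setting, put $x_0=(k+2m+1)c_0$ and
\[
g_l=a_0\,e^{-\beta V_l}\one{-V_l\in I}\,b_0\circ\theta^l,\qquad\varpi(\cdot)=\sum_{l\ge0}Q_\beta(g_l;\,S_l\in\cdot\,).
\]
In setting (I), $\varpi$ is the restriction of $U^0_{a_0,b_0}$ to $I$. In setting (II), $\varpi$ is carried by $-I$, and $\varpi(\rr)\asymp U^0_{1,1}(I)$ by \eqref{qp}. For a nonnegative $f\in C_c(\rr)$, define
\[
\Theta_{x,H}(z)=\frac{\mu_\beta}H\int_{[x,x+H)}U^\beta_{b_0,b}(f_{z-s})\,U^\beta_{a,a_0}(ds).
\]

\begin{lemma}\label{insert}
Given $I$, $f$ and $\veps>0$, there is $H_0$ with the following property. For $H\ge H_0$ and $x\ge x_0$, for all $z\ge z_0(x,H)$, and for all pairs $(a,b)$,
\[
c^-(I)\,\Theta_{x,H}(z)-\veps\le\int U^\beta_{a,b}(f_{z+t})\,\varpi(dt)\le c^+(I)\,\Theta_{x,H}(z)+\veps.
\]
\end{lemma}

\begin{proof}
Let $\eta\in(0,1)$. In this proof, constants may depend on $I,f,a_0,b_0,k$, but not on $\eta,x,H,a,b$. By Lemmas \ref{occ} and \ref{local}, $\Theta_{x,H}\le C$ for $H$ large.

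Cutting and \eqref{expo} give $E(a'\one{-V_l\in I}\,b'\circ\theta^l)\le C\lambda^l$ for $a'\in\cala$ and $b'\in\calb$. Choose $l_0$ so that the sum of these bounds over $l>l_0$ is at most $\eta$. The terms with $l>l_0$ then contribute at most $C\eta$ to the mass of $\varpi$. We evaluate in two ways the sum
\[
\Sigma=\frac{\mu_\beta}H\sum_{i\le J}\sum_{l\le l_0}\sum_nE\Bigl(a\,\one{x\le S_i<x+H}\,g_l\circ\theta^i\;e^{\beta V_n}f\bigl(S_n-S_l\circ\theta^i-z\bigr)\,b\circ\theta^n\Bigr).
\]
The parameters are chosen in the order $l_0$, a partition described below, $H_0$, $J=J(x,H)$, and finally $z$. Choose $j$ so that $a$ and all the factors $\one{x\le S_i<x+H}\,g_l\circ\theta^i$ are $\calf_{\le j}$-measurable. When $z$ is large, only indices $n\ge j+2m$ contribute.

\emph{First evaluation.} Partition the interval $\pm I$ that carries $\varpi$ into finitely many intervals $I_r$, short enough that $f$ varies by at most $\eta$ over their length. Pick $t_r\in I_r$. The functions $g^r=\sum_{l\le l_0}g_l\one{S_l\in I_r}$ are bounded and local. Put
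\[
\Gamma_r=\frac{\mu_\beta}H\sum_{i\le J}\one{x\le S_i<x+H}\,g^r\circ\theta^i.
\]
For $H\ge H_0$, any $x\ge x_0$, and $J$ large, we claim that
\begin{equation}\label{gam}
\sum_rE\bigl(a\,e^{\beta V_j}\,|\Gamma_r-Q_\beta(g^r)|\bigr)\le C\eta\qquad\text{uniformly in }a.
\end{equation}
In setting (I) this is Lemma \ref{occ}. In setting (II), $a\le1$ and $\Gamma_r$ is $\calf_{(0,j]}$-measurable, so we first apply \eqref{qp} and then Lemma \ref{occ}. In both cases the omitted terms $i>J$ are uniformly small by \eqref{expo}, after cutting at site $k$ in setting (I).

In $\Sigma$, replace $S_l\circ\theta^i$ by $t_r$ when it lies in $I_r$. Then replace $\Gamma_r$ by $Q_\beta(g^r)$. By Lemma \ref{local}, applied at time $j$, and by \eqref{gam}, each replacement costs at most $C\eta$. The result is $\sum_rQ_\beta(g^r)U^\beta_{a,b}(f_{z+t_r})$. Hence
\begin{equation}\label{first}
\Bigl|\Sigma-\int U^\beta_{a,b}(f_{z+t})\,\varpi(dt)\Bigr|\le C\eta.
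\end{equation}

\emph{Second evaluation.} Consider the measure on pairs (past, future) given on rectangles by
\[
A\times B\longmapsto\sum_{l\le l_0}P\bigl(A\cap\{-V_l\in I\}\cap\theta^{-l}B\bigr),\qquad A\in\calf_{\le0},\ B\in\calf_{>0}.
\]
It lies between $(c^-(I)-\eta)\,P\otimes P$ and $c^+(I)\,P\otimes P$ on rectangles, and hence on all measurable sets.

Fix $i$ and $q=n-i-l$. Only $i\ge x/c_0>k$ contributes. The factor $e^{-\beta V_l}$ in $g_l$ cancels the weight on $(i,i+l]$, and the increment over this interval has been removed from the argument of $f$. So the summand is the indicator of $\{-V_{i,i+l}\in I\}$ times a nonnegative function of $(\omega_p)_{p\le i}$ and $(\omega_{i+l+p})_{p>0}$, and this function does not depend on $l$. Its integral with respect to $P\otimes P$ is
\[
\iint a(\omega)\one{x\le S_i(\omega)<x+H}\,e^{\beta V_i(\omega)}a_0(\theta^i\omega)\,f\bigl(S_i(\omega)+S_q(\omega')-z\bigr)\,b_0(\omega')e^{\beta V_q(\omega')}b(\theta^q\omega')\,dP\,dP.
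\]
Sum this over $i\le J$ and $q$, and multiply by $\mu_\beta/H$. The result is $\Theta_{x,H}(z)$, apart from the terms with $i>J$. For large $J$ those contribute at most $\eta$, by \eqref{expo} and Lemma \ref{local}. Thus
\[
c^-(I)\,\Theta_{x,H}(z)-C\eta\le\Sigma\le c^+(I)\,\Theta_{x,H}(z).
\]
Together with \eqref{first}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{renewal}]
Write $U=U^0$. We may assume that $f\ge0$ and $\int f=\mu$.

\emph{Step 1: long intervals.} For each $k\ge0$,
\begin{equation}\label{coarse}
\lim_{H\to\infty}\ \limsup_{x\to\infty}\ \sup_{a\in\cala_k,\,b\in\calb}\Bigl|\frac\mu HU_{a,b}([x,x+H))-1\Bigr|=0.
\end{equation}
To see this, let $d\ge m$ and $c=(k+2d)c_0$, and delete the first $k+d$ and the last $d$ terms of $S_n$. For large $x$ we obtain
\[
(1-\psi(d))^2EN_1(x+c,H-2c)\le U_{a,b}([x,x+H))\le(1+\psi(d))^2EN_1(x-c,H+2c).
\]
Apply Lemma \ref{occ} and let $d\to\infty$.

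\emph{Step 2: convergence in mean.} For fixed bounded $a,b\ge0$ on $\Omega$ with mean one,
\begin{equation}\label{mean}
\lim_{H\to\infty}\frac1H\sum_{0\le j\le H}\ \sup_{y\in[j,j+1]}|U_{a,b}(f_y)-1|=0.
\end{equation}
This is the usual spectral argument for weak mixing of a suspension flow, and it is the only place where (A4) is used.

Extend $S$ to negative indices by $S_{-n}=-S_n\circ\theta^{-n}$, and put $w(y)=\sum_{n\in\zz}E(a\,f(S_n-y)\,b\circ\theta^n)$. The function $w$ is bounded and uniformly continuous, and $w(y)-U_{a,b}(f_y)\to0$ as $y\to\infty$ by \eqref{expo}. It therefore suffices to prove that $H^{-1}\int_0^H|w-1|\to0$.

By approximation, we may assume that $f(x)=\int f_1(s)f_2(s+x)\,ds$ with $f_1,f_2\in C_c(\rr)$. Let
\[
\Xi_1(s)=\sum_{n=1}^Nf_1(S_n-s)\,a\circ\theta^n,\qquad\Xi_2(s)=\sum_{n=1}^Nf_2(S_n-s)\,b\circ\theta^n.
\]
Stationarity gives $w(y)=\lim_NN^{-1}E\int\Xi_1(s)\Xi_2(s+y)\,ds$. By polarization, $w$ is a linear combination of continuous positive definite functions. So $w(y)=\int e^{i\tau y}\sigma(d\tau)$ for a finite complex measure $\sigma$.

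The set $\{n\in\zz:S_n\in[0,H]\}$ differs from $[0,H/\mu]\cap\zz$ by $o(H)$ elements in expectation, by the ergodic theorem, \eqref{expo} and Lemma \ref{occ}. Hence
\[
\sigma(\{\tau\})=\lim_{H\to\infty}\frac1H\int_0^He^{-i\tau y}w(y)\,dy=\int e^{i\tau s}f(s)\,ds\cdot\lim_{H\to\infty}\frac1H\sum_{0\le n\le H/\mu}E\bigl(a\,e^{-i\tau S_n}\,b\circ\theta^n\bigr).
\]
Apply the mean ergodic theorem to the unitary operator $F\mapsto e^{-i\tau S_1}F\circ\theta$. An invariant vector has constant modulus, so by (A4) there is no nonzero one when $\tau\ne0$. Thus $\sigma(\{\tau\})=0$ for $\tau\ne0$, while $\sigma(\{0\})=1$. Wiener's theorem now gives $H^{-1}\int_0^H|w-1|^2\to0$.

\emph{Step 3: the extremal argument.} Let $\calc\subset\cala_k$. Suppose that, for all bounded local $a_0\in\cala$ and $b_0\in\calb$,
\begin{equation}\label{hyp}
\lim_{H\to\infty}\ \limsup_{z\to\infty}\ \sup_{a\in\calc,\,b\in\calb}|\Theta_{x_0,H}(z)-1|=0.
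\end{equation}
We claim that $U_{a,b}(f_y)\to1$ uniformly in $a\in\calc$ and $b\in\calb$.

Let $p$ be a locally uniform limit of functions $t\mapsto U_{a^j,b^j}(f_{y_j+t})$, where $y_j\to\infty$ and $(a^j,b^j)\in\calc\times\calb$. By the Arzel\`a--Ascoli theorem, it suffices to show that $p\equiv1$. The function $p$ is bounded and uniformly continuous. Lemma \ref{insert} and \eqref{hyp} give
\begin{equation}\label{extremal}
c^-(I)\le\int_Ip(z+t)\,U_{a_0,b_0}(dt)\le c^+(I)\qquad\text{for all }z\in\rr.
\end{equation}
The middle term is continuous in $(a_0,b_0)\in L^1\times L^1$ by Lemma \ref{local}. So \eqref{extremal} holds for all $a_0\in\cala$ and $b_0\in\calb$.

There are arbitrarily short intervals $I$ with $c^+(I)>0$. Letting $U_{a_0,b_0}(I)$ approach $c^+(I)$ in \eqref{extremal}, we find that $\inf_{t\in I}p(z+t)\le1$ for every $z$. Hence $p\le1$.

By \eqref{coarse}, there is also a long interval $I$ with $c^-(I)>0$. Let $U_{a_0,b_0}(I)$ approach $c^-(I)$, and let $\varpi_*$ be a weak limit point of the restrictions of $U_{a_0,b_0}$ to $I$. Then $\int p(z+t)\,\varpi_*(dt)\ge\varpi_*(\rr)>0$ for every $z$. Since $p\le1$ is continuous, $p(z+t)=1$ for every $t$ in the support of $\varpi_*$ and every $z$. Thus $p\equiv1$.

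\emph{Step 4: verification of \eqref{hyp}.} First let $\calc=\{a\}$, where $a\ge0$ is bounded and local with mean one. By Fubini's theorem,
\[
\Theta_{x_0,H}(z)=\frac\mu H\int\Bigl(\int_{[x_0,x_0+H)}f_{z-r}(s)\,U_{a,a_0}(ds)\Bigr)U_{b_0,b}(dr).
\]
Apart from values of $z-r$ within a bounded distance of $x_0$ or $x_0+H$, the inner integral equals $U_{a,a_0}(f_{z-r})$ when $z-r\in[x_0,x_0+H)$, and vanishes otherwise. The measure $U_{b_0,b}\le\|b_0\|_\infty U_{1,b}$ has uniformly bounded mass on unit intervals. So \eqref{mean} gives
\[
\Theta_{x_0,H}(z)=\frac\mu HU_{b_0,b}\bigl(z-[x_0,x_0+H)\bigr)+o(1)\qquad\text{as }H\to\infty,
\]
uniformly in $z$ and $b$. Since $b_0$ belongs to some $\cala_{k'}$, \eqref{coarse} yields \eqref{hyp}. By Step 3, $U_{a,b}(f_y)\to1$ uniformly in $b$, for each such $a$.

Now let $\calc=\cala$. Applying the case just proved with $a=b_0$, we get, as $z\to\infty$ and uniformly in $a$ and $b$,
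\[
\Theta_{x_0,H}(z)\longrightarrow\frac\mu HU_{a,a_0}([x_0,x_0+H))=\frac\mu HE\bigl(aN_{a_0}(x_0,H)\bigr).
\]
By Lemma \ref{occ}, the right side tends to $1$ as $H\to\infty$, uniformly in $a\in\cala$. So \eqref{hyp} holds again, and Step 3 finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tilted}]
Let $f\ge0$, and write $w_{a,b}(h)=U^\kappa_{a,b}(f_h)$. Constants in this proof may depend on $f$. Given $\veps\in(0,1/2)$, choose $\delta>0$ so that every $w_{a,b}$ varies by at most $\veps$ on intervals of length $\delta$.

Approximating indicators by continuous functions in Theorem \ref{renewal}, we find $y_*$ such that
\[
|\mu c^\pm(I)/\delta-1|\le\veps\qquad\text{for }I=[y,y+\delta),\ y\ge y_*.
\]
For such $I$, in setting (II), the number $q(y)=\mu\varpi(\rr)/\delta$ satisfies $q(y)\asymp1$. Lemma \ref{insert} with $z=h+y$ gives, for $H\ge H_0(y)$ and all $x\ge x_0$,
\begin{equation}\label{key}
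\limsup_{h\to\infty}\bigl|q(y)\,w_{a,b}(h)-\Theta_{x,H}(h+y)\bigr|\le C\veps.
\end{equation}
The function $\Theta_{x,H}$ is bounded by $C$ and does not depend on $y$.

Fix $t>0$ and $N\ge1$. Average \eqref{key} over $y=y_*+jt$, $1\le j\le N$, with a common $H$. The average of $\Theta_{x,H}(h+y)$ changes by at most $C/N$ when $h$ is replaced by $h+t$. Hence
\[
\limsup_{h\to\infty}|w_{a,b}(h+t)-w_{a,b}(h)|\le C(\veps+1/N).
\]
Therefore $w_{a,b}(h+t)-w_{a,b}(h)\to0$, locally uniformly in $t$ by equicontinuity. In particular, every vague limit point of the translates $U^\kappa_{a,b}(h+\cdot)$, as $h\to\infty$, is a multiple of Lebesgue measure. Also, \eqref{key} becomes
\begin{equation}\label{key2}
\limsup_{h\to\infty}\Bigl|q(y)\,w_{a,b}(h)-\frac{\mu_\kappa}HU^\kappa_{a,1}([x,x+H))\,w_{1,b}(h)\Bigr|\le C\veps\qquad\text{for all }x\ge x_0.
\end{equation}

Under $Q$, the sequence $S_n$ tends to $+\infty$ with steps bounded by $c_0$. So \eqref{qp} gives $U^\kappa_{1,1}([h,h+c_0])\ge c$ for large $h$. Take $b=1$ and $f\ge1$ on $[0,c_0]$ in \eqref{key2}, so that $\liminf_hw_{1,1}(h)>0$. Comparing two values $x,x'\ge x_0$, we get
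\[
\bigl|U^\kappa_{a,1}([x,x+H))-U^\kappa_{a,1}([x',x'+H))\bigr|\le C\veps H.
\]
Thus the densities of any two limit points of $U^\kappa_{a,1}(h+\cdot)$ differ by at most $C\veps$. This proves convergence when $b=1$.

Applying this to the reflected environment proves convergence when $a=1$. So $w_{1,b}(h)$ converges for every $f$. Then \eqref{key2} shows that $\limsup_hw_{a,b}(h)-\liminf_hw_{a,b}(h)\le C\veps$, which proves convergence in general. The bounds on $L$ follow from Lemma \ref{local} and the lower bound on $U^\kappa_{1,1}$ above.
\end{proof}

\subsection{Tails of the variables $Y_0$ and $R$}
\label{tails}

\begin{proof}[Proof of Proposition \ref{tail}]
We use Goldie's telescoping argument \cite{goldie}. Assume $0\le b\le1$. The variables $r_n=e^{V_{-n,0}}R_{-n}$ decrease from $R$ to $0$, and $r_{n+1}=e^{V_{-n,0}}(R_{-n}-1)$. Therefore
\[
E(b;\,Y_0>t)=E(be^{-t/R})=\sum_{n\ge0}E\bigl(b\,(e^{-t/r_n}-e^{-t/r_{n+1}})\bigr).
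\]
Put $h=\log t$ and shift the $n$th term by $\theta^n$. This gives
\begin{equation}\label{goldie}
t^\kappa E(b;\,Y_0>t)=\sum_{n\ge0}E\bigl(e^{\kappa V_n}F(R,V_n-h)\,b\circ\theta^n\bigr),
\end{equation}
where
\[
F(r,s)=e^{-\kappa s}\Bigl(\exp\Bigl(-\frac{e^{-s}}r\Bigr)-\exp\Bigl(-\frac{e^{-s}}{r-1}\Bigr)\Bigr).
\]
We have $R\ge1+e^{-c_0}$. For $r\ge1+e^{-c_0}$, the mean value theorem gives
\[
0<F(r,s)\le Cr^{\kappa-1}\bar F(s+\log r),\qquad\bar F(x)=\exp\bigl(-(\kappa+1)x-e^{-x}\bigr).
\]
Note that $\sum_{j\in\zz}\sup_{[j,j+1]}\bar F<\infty$ and $ER^{\kappa-1}<\infty$.

The terms with $n<2m$ in \eqref{goldie} tend to $0$ by dominated convergence. Since $R$ is $\calf_{\le0}$-measurable, Lemma \ref{local} bounds the sum of the other terms by $C\,ER^{\kappa-1}\,Eb$. In the same way, the contribution of $\{R>M\}$ is at most $CE(R^{\kappa-1};R>M)$. The contribution of $\{R\le M,\ |V_n-h|>M'\}$ tends to $0$ as $M'\to\infty$. All these bounds are uniform in $h$.

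On the remaining compact set, $F(r,s)$ can be approximated uniformly by finite sums $\sum_j\one{r\in I_j}f^j(s)$, where the $I_j$ are intervals and the $f^j$ are continuous with a common compact support. The approximation error is controlled by Lemma \ref{local}. Each such term converges as $h\to\infty$, by Theorem \ref{tilted} with $a=\one{R\in I_j}$.

So the limit $\calk(b)$ exists. It is linear in $b$ and satisfies $0\le\calk(b)\le CEb$, so it is a measure. Finally,
\[
L(\one{R\le M},1)\ge L(1,1)-CP(R>M)>0
\]
for large $M$, and $F$ is bounded below on $[1+e^{-c_0},M]\times[0,1]$. Hence $\calk(1)>0$.
\end{proof}

\section{Summary and Final Remarks}
\label{final}

For $\kappa<2$, the stable limit laws hold for every $\psi$-mixing environment satisfying the ellipticity, moment and non-arithmetic conditions of \cite{mrz}. The parameter is given by \eqref{cstar} and \eqref{btilde}. We have not removed (A2) or (A4), and we do not know whether \eqref{rate} can be dropped when $\kappa=2$.

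The proof also allows a periodic phase. This covers the periodic finite chains of \cite{mrz}.

\begin{theorem}\label{periodic}
Replace (A1) by the following condition: $P=d^{-1}\sum_{j=0}^{d-1}P_j$, where $P_j=P_0\circ\theta^{-j}$ and the blocks $(\omega_{dn+1},\dots,\omega_{dn+d})$ form a stationary $\psi$-mixing sequence under $P_0$. Then Theorem \ref{main} and Proposition \ref{hit} remain valid, with \eqref{rate} referring to the block sequence.
\end{theorem}

\begin{proof}
Take $d$ minimal. The measures $P_j$ are then distinct and $\theta^d$-ergodic, hence mutually singular. Suppose that $e^{i\tau V_d}=\gamma\circ\theta^d/\gamma$ holds $P_j$-almost surely. The rule $\gamma\circ\theta=\rho_1^{i\tau}\gamma$ extends $\gamma$ to the other phases and contradicts (A4). So the block sums are non-arithmetic under each $P_j$. Their exponent is again $\kappa$.

Subsections \ref{basic} and \ref{ren} use only that the increments of $V$ are a continuous function of a compact-valued stationary $\psi$-mixing sequence, together with (A3) and (A4). They therefore apply to the blocks under each $P_j$.

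In Subsection \ref{tails}, telescope in steps of $d$. This replaces $R-1$ by $R-\sum_{-d<i\le0}e^{V_{i,0}}$. The subtracted sum is bounded and $\calf_{\le0}$-measurable, and the difference is bounded below, so the argument is unchanged. It yields a measure $\calk_j$ for each $P_j$. Put $\calk=d^{-1}\sum_j\calk_j$.

Now prove Proposition \ref{sums} under a fixed $P_j$. The bounds \eqref{memory}, \eqref{two} and \eqref{diag} hold at every site. In Appendix \ref{appvar}, take the maximum of the variances over the starting site as well. In the block constructions, take all block lengths and gaps to be multiples of $d$. The limits and the centering involve only averages over a full period, and these are the corresponding quantities under $P$. So the limit law does not depend on $j$, and it is also the limit under $P$. Lemma \ref{reduce} and the passage from $T_n$ to $X_n$ are carried out under $P$ as before.
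\end{proof}

The next example shows that the upper bound in the definition of $\psi$-mixing cannot be omitted.

\begin{example}
Let $(x_n)$ be the stationary chain on $\{0,1,\dots\}$ that moves from $j$ to $j+1$ with probability $\frac12\bigl(\frac{j+1}{j+2}\bigr)^2$, and to $0$ otherwise. It satisfies the lower bound in \eqref{doeblin} with $m=1$ and $\nu=\delta_0$. In particular, it is $\phi$-mixing at an exponential rate.

Put $\rho_n=1/81$ if $x_n=0$, and $\rho_n=4$ otherwise. Then (A2) holds. So does (A4), by the argument in Remark \ref{markov} applied to the loops $0\to0$ and $0\to1\to0$.

A run of $k$ upward steps from $j$ has probability $2^{-k}\bigl(\frac{j+1}{j+k+1}\bigr)^2$, and the stationary weight of $j$ is at most $2^{-j}(j+1)^{-2}$. Decompose paths at their visits to $0$. If $z4^s=2$, this gives
\[
\sum_{n\ge0}z^nEe^{sV_n}\le C\sum_{i\ge0}\Bigl(z\,81^{-s}\,\frac{\pi^2}6\Bigr)^i.
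\]
The right side is finite for $(s,z)=(1/4,\sqrt2)$ and for $(s,z)=(1/2,1)$. A single long run gives $Ee^{V_n/2}\ge cn^{-2}$. Hence $\Lambda(1/4)<0$ and $\Lambda(1/2)=0$, so (A3) holds and $\kappa=1/2$.

On the other hand, $ER^{1/2}\le\sum_nEe^{V_n/2}<\infty$. Since $E_\omega T_1=2R-1$, the annealed mean of $T_1^{1/2}$ is finite. The increments of $T_n$ are identically distributed, so the annealed mean of $1\wedge n^{-2}T_n$ is at most that of $n(1\wedge n^{-2}T_1)$. The latter tends to $0$ by dominated convergence. Thus $n^{-1/\kappa}T_n\to0$ in probability, and the conclusions of Proposition \ref{hit}(i) and Theorem \ref{main}(i) fail.
\end{example}

\appendix
\section*{Appendix}

Both proofs below use the doubling method of Ibragimov \cite{ibr}. Recall that for possibly complex variables $F,F'$ that depend on sites separated by a gap of length $g$,
\begin{equation*}
|E(FF')-EF\,EF'|\le\psi(g)\,E|F|\,E|F'|.
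\end{equation*}
In particular, if they are real, their correlation is at most $\bar\psi(g)=\min\{1,\psi(g)\}$.

\section{Proof of Lemma \ref{var}}
\label{appvar}

Let $u\ge1$, and let $\phi:[0,\infty)\to[0,1]$ be $1$-Lipschitz. If $u>1$, assume also that $\phi=0$ on $[0,u]$. Put $\sigma(N)=\sd(\sum_{k=1}^N\phi(Y_k))$ and $x=Nu^{-\kappa}$. We claim that, uniformly in $u$ and $\phi$,
\begin{equation}\label{scale}
\sigma(N)^2\le C_\eta\max\{x,x^{1+\eta}\}\quad\text{for every }\eta>0,\qquad\sigma(N)^2\le Cx\quad\text{under \eqref{rate}}.
\end{equation}
For $x\le1$ this is trivial if $u=1$, and it follows from \eqref{diag} otherwise.

Let $\sigma_i=\max\{\sigma(N):N\le2^iu^\kappa\}$ and $g_i=\lfloor2^{i/4}\rfloor$. Split a sum of length $N\le2^{i+1}u^\kappa$ into two halves of length $N'=\lfloor N/2\rfloor$ and at most one more term. In the second half, discard the first $g_i$ terms and replace each remaining $Y_k$ by $Y_k^{(k-N'-g_i)}$. By \eqref{memory}, this changes the sum by at most $g_i+C$ in $L^2$. The two halves now depend on sites separated by a gap of length $g_i$. Hence
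\[
\sigma_{i+1}\le\sqrt{2+2\bar\psi(g_i)}\;\sigma_i+Cg_i.
\]
Since $\sigma_0\le C$ and $\sum_i2^{-i/2}g_i<\infty$, we get $\sigma_i^2\le C2^i\prod_{l<i}(1+\bar\psi(g_l))$. The product is $2^{o(i)}$ by (A1), and it is bounded under \eqref{rate}. This proves \eqref{scale}.

For $1\le u\le u'\le2u$, the function $(y\wedge u'-y\wedge u)/u$ is an admissible $\phi$. So is $y\wedge1$, with $u=1$. Decompose the truncations dyadically and apply the triangle inequality. If $\kappa=2$ and \eqref{rate} holds, each piece has standard deviation at most $C\sqrt N$, which gives (b). If $\kappa<2$, choose $\eta>0$ with $\alpha=1-\kappa(1+\eta)/2>0$. The standard deviation in (a) is then at most
\[
C\sum_{j\ge0:\,2^j\le\veps B_n}2^j(n2^{-j\kappa})^{(1+\eta)/2}\le C\veps^\alpha B_n.\tag*{\qed}
\]

\section{Proof of Proposition \ref{sums}(b)}
\label{appclt}

Put $u_1=(\log n)^{10}$, $u_2=\sqrt n/u_1$ and $\zeta_k=Y_k\wedge u_2-Y_k\wedge u_1$. We have $nE(Y_0-\sqrt n)^+\le C\sqrt n$. By Lemma \ref{var}(b), the sums of $Y_k\wedge u_1$ and of $Y_k\wedge\sqrt n-Y_k\wedge u_2$ over $k\le n$ have standard deviation $O(\sqrt n\log\log n)$. It therefore suffices to treat $\sum_{k=1}^n(\zeta_k-E\zeta_k)$.

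\emph{Short blocks.} We have $E\zeta_0\le C/u_1$ and
\[
E\zeta_0\zeta_k=\int_{u_1}^{u_2}\!\int_{u_1}^{u_2}P(Y_0>s,\,Y_k>t)\,dt\,ds.
\]
Since $\int_0^\infty\min\{s^{-2},e^{2V_k}t^{-2}\}\,dt=2e^{V_k}/s$, the bound \eqref{two} gives $E\zeta_0\zeta_k\le C(u_1^{-2}+\lambda^k\log n)$.

For fixed $k$ and $y>0$, \eqref{joint} gives
\[
s^2P(Y_0>s,\,Y_k>ys)\to\calk(\min\{1,e^{2V_k}y^{-2}\})\qquad\text{as }s\to\infty,
\]
and the left side is at most $C\min\{1,y^{-2}\}$. Substitute $t=ys$ in the double integral. By dominated convergence,
\[
E\zeta_0\zeta_k\sim2\calk(e^{V_k})\log(u_2/u_1)\sim\calk(e^{V_k})\log n.
\]
Since $K+2\sum_{k\ge1}\calk(e^{V_k})=\calk(2R_+-1)=c_*$, we conclude that
\begin{equation}\label{short}
\Var\Bigl(\sum_{k=1}^r\zeta_k\Bigr)\sim c_*\,r\log n\qquad\text{when }r\asymp(\log n)^5.
\end{equation}

Let $\ell=\lceil(\log n)^2\rceil$. Let $\bar\zeta_k$ be $\zeta_k$ with $Y_k$ replaced by $Y_k^{(\ell)}$, and then centered. By \eqref{memory}, $\|\bar\zeta_k-(\zeta_k-E\zeta_k)\|_2=o(n^{-2})$. So we may work with $\bar\zeta_k$, and the variance estimates above remain valid. Also $|\bar\zeta_k|\le u_2$ and $E\bar\zeta_k^2\le C\log n$.

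\emph{Doubling.} Put $g_j=\lceil\ell2^{j/4}\rceil$. Starting from $N_0=r$ and $\calc_0=\{1,\dots,r\}$, define
\[
N_{j+1}=2N_j+\ell+g_j,\qquad\calc_{j+1}=\calc_j\cup(\calc_j+N_j+\ell+g_j).
\]
Then $N_J=2^J(r+e_J)$, where $0\le e_J\le C\ell$ does not depend on $r$. Choose $J$ with $2^J\le n(\log n)^{-5}<2^{J+1}$, and take $r=\lfloor n2^{-J}-e_J\rfloor$. Then
\[
r\asymp(\log n)^5,\qquad2^Jr\sim n,\qquad0\le n-N_J<2^J.
\]
By Lemma \ref{var}(b), the terms with $N_J<k\le n$ are negligible. By \eqref{rate} and the monotonicity of $\psi$, we have $\sum_j\psi(g_j)\to0$ as $n\to\infty$.

Let $s_j$ and $d_j$ be the $L^2$ norms of the sums of $\bar\zeta_k$ over $\calc_j$ and over $\{1,\dots,N_j\}\setminus\calc_j$, respectively. The two copies of stage $j$ inside stage $j+1$ depend on sites separated by a gap of length $g_j$. Therefore
\[
s_{j+1}^2\le(2+2\psi(g_j))\,s_j^2,\qquad d_{j+1}\le\sqrt{2+2\psi(g_j)}\;d_j+Cg_j\sqrt{\log n},\qquad d_0=0.
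\]
It follows that $s_j^2\le C2^jr\log n$ and $d_J\le C2^{J/2}\ell\sqrt{\log n}=o(B_n)$.

Finally, let $\varphi_j=E\exp\bigl(itB_n^{-1}\sum_{k\in\calc_j}\bar\zeta_k\bigr)$. Apply the covariance inequality to the two exponentials, each minus $1$. This gives $|\varphi_{j+1}-\varphi_j^2|\le\psi(g_j)\,t^2s_j^2/B_n^2$. Hence
\[
\bigl|\varphi_J-\varphi_0^{2^J}\bigr|\le\sum_{j<J}2^{J-j-1}|\varphi_{j+1}-\varphi_j^2|\le Ct^2\sum_j\psi(g_j)\longrightarrow0.
\]
The sum over $\calc_0$ is bounded by $ru_2=o(B_n)$, and $2^Js_0^2/B_n^2\to c_*$ by \eqref{short}. So $\varphi_0^{2^J}\to e^{-c_*t^2/2}$, which completes the proof. \qed

\end{document}
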